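\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide,amsthm,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[Lipschitz-free spaces over compact groups]{The metric approximation
property in Lipschitz-free spaces over compact groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lipschitz-free space, metric approximation property, compact group,
homogeneous space}
\subjclass[2020]{46B28 (primary); 46B20, 22C05 (secondary)}

\begin{abstract}
Doucha and Kaufmann proved that the Lipschitz-free space over a compact group
with a compatible left-invariant metric has the metric approximation property.
We prove this by a single averaging of the canonical embedding. The argument
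needs only Haar measure and the spectral theorem for compact self-adjoint
operators, and involves no Lie groups, summability theorems or quotient metrics.
It applies without change to every compact homogeneous metric space, which
answers a question of the same authors.
\end{abstract}
\maketitle

\section{Introduction}
The Lipschitz-free space $\F(M)$ over a metric space $M$ is the Banach space on
which Lipschitz maps defined on $M$ become linear operators. Geometric questions
about $M$ thus acquire linear counterparts. In particular, approximating the
identity of $\F(M)$ by finite-rank operators amounts to moving $M$ slightly into
a finite-dimensional space without stretching it too much.

The study of such approximations was begun by Godefroy and Kalton (\cite{GK}),
who used convolution to obtain the metric approximation property of $\F(X)$ for
every finite-dimensional normed space $X$. For compact metric spaces the answer
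depends on the space. Dalet (\cite{Dalet}) obtained the metric approximation
property for the countable ones. On the other hand, Godefroy and Ozawa
(\cite{GO}) found a compact $M$ for which $\F(M)$ fails even the approximation
property, and H\'ajek, Lancien and Perneck\'a (\cite{HLP}) showed that $M$ can
be taken homeomorphic to the Cantor set. Doucha and Kaufmann (\cite{DK})
discovered that translation invariance rules out such examples.

Our aim is to give a short and self-contained proof of their theorem.

\begin{thmx}[Doucha--Kaufmann]\label{thm:group}
If $d$ is a left-invariant or right-invariant metric inducing the topology of a
compact group $G$, then $\F(G,d)$ has the metric approximation property.
\end{thmx}

The proof in \cite{DK}, which is the only earlier one we know, has two stages.
Compact Lie groups are treated first, by combining a weak$^*$ criterion for the
approximation property with the central kernels given by the pointwise
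summability theorems \cite[44.25 and 44.29]{HR}. A general $G$ is then written,
using the Peter--Weyl theorem, as an inverse limit of Lie groups $G/H_n$. Each
$\F(G/H_n)$ is identified isometrically with the range of a contractive
projection on $\F(G)$, and an auxiliary bi-invariant metric is used to show that
these projections converge to the identity.

We replace both stages by the formula
\[
\Phi(x)=\int_G k(g)\,\delta(gx)\,d\mu(g),
\]
where $\delta:G\to\F(G)$ is the canonical embedding and $k$ is a probability
density concentrated near the unit. The map $\Phi$ is close to $\delta$, and it
is $1$-Lipschitz when $d$ is left-invariant. Its range is finite-dimensional
whenever the right translates of $k$ span a finite-dimensional space. Such a $k$
can be constructed in a few lines on any compact group, so Lie groups play no
special role.

Since the point $x$ is only acted upon, it need not belong to the group, and the
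same proof gives more.

\begin{thmx}\label{thm:homogeneous}
If the isometries of a compact metric space $M$ act transitively on it, then
$\F(M)$ has the metric approximation property.
\end{thmx}

This answers \cite[Question~4]{DK}.\footnote{Numbers refer to the arXiv version
of \cite{DK}. The question is printed there with $\F(G)$, but the surrounding
text shows that $\F(M)$ is meant.} It includes two cases that are proved
separately in \cite{DK}, namely quotients of bi-invariant metrics and
rotation-invariant metrics on spheres. The results of \cite{DK} on finitely
generated groups are independent of Theorem~\ref{thm:group} and are not
considered here.

The ingredients of our proof are known. Convolution is the basic device in both
\cite{GK} and \cite{DK}, and our Lipschitz estimate for $\Phi$ is a
vector-valued form of the Young inequality in \cite{DK}. The existence of the
densities $k$ is classical (see \cite[\S28]{HR}), and we prove it by the
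eigenspace argument of Peter and Weyl (\cite{PW}). Averages against such
densities were used to approximate quantum metric spaces by Rieffel
(\cite[Section~8]{Rieffel}) and Latr\'emoli\`ere (\cite[Section~3.1]{Lat}).
Closest to our formula is the work of Gaudillot-Estrada and van Suijlekom on
Gromov--Hausdorff convergence (\cite[Section~4]{GS}), where functions that are
Lipschitz for a bi-invariant metric are averaged against squared moduli of
trigonometric polynomials. What we add is the observation that this one average,
taken in $\F(M)$, proves Theorems~\ref{thm:group} and~\ref{thm:homogeneous} in
full.

Section~\ref{section:preliminaries} lists the background we use. The proofs are
in Section~\ref{section:compact}, and Section~\ref{section:notes} comments on
the scope of the method.

\section{Preliminaries}\label{section:preliminaries}
\subsection{Lipschitz-free spaces}
All vector spaces are real. Let $(M,d)$ be a metric space with a base point $0$.
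The Banach space $\F(M)$ comes with an isometric embedding $\delta:M\to\F(M)$
such that $\delta(0)=0$ and $\delta(M)$ has dense linear span. For every
$1$-Lipschitz map $F$ from $M$ to a Banach space $X$ with $F(0)=0$, there is a
linear operator $T:\F(M)\to X$ with $\|T\|\leq1$ and $T\circ\delta=F$. See
\cite{GK} or \cite{Weaver}.

\subsection{A sufficient condition for the MAP}
A Banach space has the \emph{metric approximation property} (MAP) if its
identity is a limit, uniformly on compact sets, of finite-rank operators of norm
at most one. The following observation is standard (compare \cite{GO}).

\begin{lemma}\label{lem:criterion}
Suppose that for every $\varepsilon>0$ there is a $1$-Lipschitz map
$\Phi:M\to\F(M)$, with values in a finite-dimensional subspace, such that
$\|\Phi(x)-\delta(x)\|\leq\varepsilon$ for all $x\in M$. Then $\F(M)$ has the
MAP.
\end{lemma}
\begin{proof}
Let $\Phi_n$ correspond to $\varepsilon=1/n$. The formula
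$T_n\delta(x)=\Phi_n(x)-\Phi_n(0)$ defines a finite-rank operator with
$\|T_n\|\leq1$ and $\|T_n\delta(x)-\delta(x)\|\leq2/n$. These contractions
converge to the identity pointwise on the dense span of $\delta(M)$, hence
uniformly on compact subsets of $\F(M)$.
\end{proof}

\subsection{Two textbook facts}
A compact metrizable group $G$ has a \emph{Haar measure} $\mu$: a Borel
probability measure that is invariant under left and right translations and
positive on nonempty open sets. By the last property we may regard $C(G)$ as a
subspace of $L^2(G)=L^2(G,\mu)$.

An integral operator $A$ on $L^2(G)$ with a continuous symmetric kernel is
compact and self-adjoint, and takes values in $C(G)$. By the \emph{spectral
theorem}, its eigenspaces for nonzero eigenvalues are finite-dimensional, and
their linear span is dense in $(\ker A)^\perp$.

\section{The MAP for Lipschitz-free spaces over compact groups}
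\label{section:compact}
Throughout this section $G$ is a compact metrizable group with unit $1$. For a
function $f$ on $G$ and $h\in G$, we write $f_h(g):=f(gh)$ for the right
translate. We first construct the density and then average against it.

\subsection{The averaging kernel}

\begin{lemma}\label{lem:kernel}
Let $\ell\in C(G)$ satisfy $\ell(1)=0$ and $\ell(g^{-1})=\ell(g)$ for all
$g\in G$, and let $\varepsilon>0$. There is a continuous function $k\geq0$ on
$G$ such that
\[
\int_G k\,d\mu=1,\qquad \int_G k\ell\,d\mu<\varepsilon,\qquad
\dim\operatorname{span}\{k_h: h\in G\}<\infty.
\]
\end{lemma}
\begin{proof}
Put $u:=\max\{\varepsilon-\ell,0\}$ and define $A$ on $L^2(G)$ by
\[
Af(x):=\int_G u(gx^{-1})f(g)\,d\mu(g).
\]
The kernel is continuous and symmetric, and the substitution $g\mapsto gh^{-1}$
gives $A(f_h)=(Af)_h$. So the eigenspaces of $A$ for nonzero eigenvalues are
finite-dimensional subspaces of $C(G)$, invariant under right translations.

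If $Af=0$, then $\langle u,f\rangle=Af(1)=0$. Thus $u\in(\ker A)^\perp$, and $u$
lies in the $L^2$-closed span of these eigenspaces. Since
$u(1)=\varepsilon>0$, we have
\[
\int_G(\varepsilon-\ell)u^2\,d\mu=\int_G u^3\,d\mu>0.
\]
Approximating $u$ in $L^2(G)$, we find a finite sum $V$ of these eigenspaces and
$p\in V$ with $\int_G(\varepsilon-\ell)p^2\,d\mu>0$. Rescale $p$ so that
$\|p\|_2=1$ and set $k:=p^2$. Then $\int_G k\,d\mu=1$ and
$\int_G k\ell\,d\mu<\varepsilon$. If $v_1,\dots,v_m$ is a basis of $V$, then
every $k_h=(p_h)^2$ lies in the span of the products $v_iv_j$.
\end{proof}

\subsection{Compact groups and homogeneous spaces}
Both theorems of the introduction are instances of the next statement.

\begin{theorem}\label{thm:action}
Suppose that $G$ acts continuously and transitively by isometries on a compact
metric space $(M,d)$. Then $\F(M)$ has the MAP.
\end{theorem}
\begin{proof}
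Let $\ell(g):=\max_{x\in M}d(gx,x)$. This function is continuous by compactness,
it vanishes at $1$, and $\ell(g^{-1})=\ell(g)$ because $d(g^{-1}x,x)=d(x,gx)$.
Given $\varepsilon>0$, take $k$ from Lemma~\ref{lem:kernel} and define
$\Phi:M\to\F(M)$ by
\[
\Phi(x):=\int_G k(g)\,\delta(gx)\,d\mu(g),
\]
the Bochner integral of a continuous function. For $x,y\in M$ we have
\begin{align*}
\|\Phi(x)-\Phi(y)\|&\leq\int_G k(g)\,d(gx,gy)\,d\mu(g)=d(x,y),\\
\|\Phi(x)-\delta(x)\|&\leq\int_G k(g)\,d(gx,x)\,d\mu(g)
\leq\int_G k\ell\,d\mu<\varepsilon.
\end{align*}
Finally, given $x\in M$, choose $h\in G$ with $hx=0$. The substitution
$g\mapsto gh$ yields
\[
\Phi(x)=\int_G k_h(g)\,\delta(g0)\,d\mu(g).
\]
Hence $\Phi(M)$ lies in the image of the finite-dimensional space
$\operatorname{span}\{k_h:h\in G\}$ under the linear map
$f\mapsto\int_G f(g)\,\delta(g0)\,d\mu(g)$. Now Lemma~\ref{lem:criterion}
applies.
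\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Apply Theorem~\ref{thm:action} to $M=(G,d)$, with the action $(g,x)\mapsto gx$
if $d$ is left-invariant and $(g,x)\mapsto xg^{-1}$ if $d$ is right-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
Apply Theorem~\ref{thm:action} to the isometry group of $M$ with the uniform
metric. This group acts continuously on $M$ and is compact by the
Arzel\`a--Ascoli theorem.
\end{proof}

\section{Problems and Notes}\label{section:notes}
For a left-invariant metric on $G$, the proof uses the two sides of the
multiplication for different purposes. Left translations preserve the metric,
which gives the Lipschitz bound. Right translations preserve the measure, which
gives finite rank. We never need to know how right translations distort the
metric. This is why neither a central kernel nor a bi-invariant metric is
required.

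Transitivity enters only in the last step of the proof of
Theorem~\ref{thm:action}. That step shows that $\Phi$ maps each orbit into a
finite-dimensional space, so it suffices to assume that there are finitely many
orbits.

Compactness, however, is essential to the method. Lemma~\ref{lem:kernel} already
fails on $\R$, where a continuous function whose translates span a
finite-dimensional space is an exponential polynomial, and so is integrable only
if it is zero. Our argument therefore does not address the following problem.

\begin{question}[{\cite[Question~1]{DK}}]
Can `compact' be weakened to `locally compact' in Theorem~\ref{thm:group}?
\end{question}

\end{document}
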